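\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\ad}{ad}

\title{Incidences among flows without partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Stovall, and Tammen used polynomial partitioning to extend the Szemer\'edi--Trotter theorem to the integral curves of two vector fields that generate a nilpotent Lie algebra and satisfy H\"ormander's condition. We give a short proof of their theorem by linear algebra. A Wronskian shows that a certain space of polynomials vanishing on the curves is closed under differentiation along one of the fields, and an element of least degree then yields a contradiction. The proof extends to simply connected manifolds, where it removes one of the original hypotheses.
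\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This article concerns the discrete analogues, introduced by Huang, Stovall, and Tammen \cite{HST}, of $L^p$-improving inequalities for averages along curves \cite{TW}. One is given finitely many integral curves of some vector fields and asks how often they can meet. Parallel lines in two directions of a plane meet as often as possible, so a nontrivial bound requires a hypothesis that rules out invariant surfaces.

\begin{definition}
A family of smooth vector fields satisfies the \emph{H\"ormander condition of order $N$} if its members and their iterated brackets of length at most $N$ span every tangent space.
\end{definition}

Our purpose is to give a simple proof of the following result, which is \cite[Theorem~1.3]{HST}.

\begin{theorem}[Restricted multijoints]\label{T:multi}
Let $n\ge2$, and let $X_1,X_2$ be smooth vector fields on $\R^n$ generating a nilpotent Lie algebra $\g$ of step at most $N$. Suppose that the elements of $\g$ are complete and span the tangent space at each point. For $j=1,2$, let $\cL_j$ be a finite set of integral curves of $X_j$, and let $\cI$ be the set of points lying both on a curve of $\cL_1$ and on a curve of $\cL_2$. Then
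\begin{equation}\label{E:multi}
\#\cI\lesssim \#\cL_1+\#\cL_2+(\#\cL_1\,\#\cL_2)^{\frac{n-1}{2n-3}},
\end{equation}
with a constant depending only on $n$ and $N$.
\end{theorem}

In \cite{HST} the flows are assumed to be polynomial, which implies completeness, and each $X_j$ is assumed to annihilate a polynomial map $\pi_j:\R^n\to\R^{n-1}$. We will not need these maps.

The original proof is an adaptation of the polynomial partitioning proof of the Szemer\'edi--Trotter theorem. The proof here has the shape of the usual proof of the joints theorem: find a polynomial vanishing on the curves, show that its derivatives also vanish there, and contradict minimality of the degree. It uses no partition, no form of B\'ezout's theorem, and no previous incidence bound. The only outside facts are from textbook Lie theory.

The other Euclidean result of \cite{HST} is a joints theorem. If $\cV$ is a vector space of vector fields and $\cL$ is a set of integral curves of its elements, a point $p$ is a \emph{joint} if those $W\in\cV$ whose integral curve through $p$ belongs to $\cL$ span $\cV$.

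\begin{theorem}[Joints; {\cite[Theorem~1.2]{HST}}]\label{T:joints}
Let $n\ge2$, and let $\cV$ be a vector space of smooth vector fields on $\R^n$ satisfying the H\"ormander condition of order $N$. Suppose that $e^{tW}(x)$ is a polynomial in $(t,x)$ of degree at most $N$ for each $W\in\cV$. Then the set $\cJ$ of joints of a finite set $\cL$ of integral curves satisfies $\#\cJ\lesssim\#\cL^{\frac n{n-1}}$, with a constant depending only on $n$ and $N$.
\end{theorem}

The known proof of Theorem~\ref{T:joints} is already short. We include a condensed version for completeness and claim no new idea for it. Both theorems have versions on manifolds, which we prove in Theorem~\ref{T:manifold}.

\subsection*{Notation}
Constants implicit in $\lesssim$ and $\gtrsim$ depend only on $n$ and $N$. Vector fields act on functions as differential operators, and $\ad_XY=[X,Y]$. Step at most $N$ means that all brackets of length $N+1$ vanish. An integral curve is the image of a maximal trajectory, possibly a single point, so each point lies on exactly one integral curve of a given field.

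\subsection*{Outline of paper}
Section~\ref{S:background} discusses earlier work, and Section~\ref{S:examples} illustrates the argument on points and lines in the plane. The proof of Theorem~\ref{T:multi} consists of the two lemmas in Section~\ref{S:lemmas} and the argument in Section~\ref{S:multi}. Sections~\ref{S:joints} and~\ref{S:manifolds} treat joints and manifolds.

\section{Background and motivation}\label{S:background}

\subsection{The partitioning proof}
The proof of Theorem~\ref{T:multi} in \cite{HST}, which is the only earlier one we know of, has three stages. The first bounds the incidences when $\pi_1(\cL_1)$ lies in an algebraic hypersurface. The second deduces a weak estimate for arbitrary configurations. The third applies the Guth--Katz partitioning theorem \cite{GK}, which rests on the polynomial ham sandwich theorem, and uses the weak estimate in the cells and the hypersurface estimate on the wall. Below, a single statement, Proposition~\ref{P:rich}, gives the final exponent directly.

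\subsection{Sources of the present argument}
Differentiating a vanishing polynomial of least degree is the method of Kaplan--Sharir--Shustin \cite{KSS} and Quilodr\'an \cite{Q} for joints. It was combined with the H\"ormander condition in \cite{HST}, and the commutation rule \eqref{E:commute} below is close to \cite[Lemma~5.3]{HST}.

Lewko \cite{Lewko} and, independently, Miao and Xie \cite{MX} recently proved the Szemer\'edi--Trotter theorem without partitioning, and obtained versions in positive characteristic. They lift the lines to three dimensions and interpolate with a polynomial of small degree in the slope variable. We take this idea from them. We also take from Lewko the observation that many lines through a point force high-order vanishing in every direction at that point. Both papers finish by passing to a squarefree polynomial, making a planar intersection count of B\'ezout type, and treating degenerate factors separately.

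Pham, Shen, Tran, and Xue \cite{PSTX} develop this method for lines in three-space. They use high-order vanishing to make derivatives of the polynomial vanish along lifted lines, together with a minimal-degree argument and a Wronskian. This is the closest precedent we know for Claim~\ref{C:closed}. Their argument also uses intersection theory and takes the planar incidence theorem as an input. Counting high-order zeros with a Wronskian is classical, and Lemma~\ref{L:wronskian} is a variant of the count used by Guruswami and Kopparty \cite{GuK}.

What we add is that these devices suffice to run the joints argument to its end, so that no intersection count is needed. The identity \eqref{E:key} makes this work for every nilpotent pair of fields, in every dimension.

\section{Examples}\label{S:examples}

This section is not used in the proofs.

\subsection{Szemer\'edi--Trotter}
On $\R^3$, take $X_1=\partial_z$ and $X_2=\partial_x+z\partial_y$. The integral curves of $X_1$ are the vertical lines above points of the plane. Those of $X_2$ are the lifts $\gamma(u)=(u,au+b,a)$ of the lines $y=ax+b$. Thus Theorem~\ref{T:multi} contains the Szemer\'edi--Trotter theorem \cite{ST}, as noted in \cite{HST} following \cite{FOP}.

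Consider a nonempty configuration in which each point is on at least $4k$ lines and each line contains at least $4l$ points, with $k\ge2$ and $l\ge1$. The heart of the theorem is that there are more than $k^2l/2$ lines. If not, counting coefficients gives a nonzero polynomial $F$, of degree less than $k$ in $z$ and less than $kl$ in $(x,y)$, that vanishes on all the lifts. Choose one of least total degree.

At a point $(x_0,y_0)$ of the configuration, the coefficient of $t^j$ in $F(x_0+t,y_0+zt,z)$ is a polynomial in $z$ of degree less than $k+j$ with at least $4k$ roots. It is therefore zero for $j<2k$. Differentiating in $z$, we see that on each lift
\[
R(u,v):=F_z(\gamma(u))+(u-v)F_y(\gamma(u))
\]
is divisible by $(u-v)^{2k}$ for at least $4l$ values of $v$. Lemma~\ref{L:wronskian} below, with $N=2$, forces $R\equiv0$. Hence $F_y$ and $F_z$ vanish on the lifts, and so does $F_x=X_2F-zF_y$. By minimality $F$ is constant, which is absurd.

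\subsection{Weights}
In general we need a notion of degree that is lowered by both fields. In the example above, one can give $x,y,z$ the weights $1,2,1$. For translates of the moment curve, where $X_1=\partial_t$ and $X_2=\partial_t-\sum_i it^{i-1}\partial_{x_i}$, one can give $t$ weight $1$ and $x_i$ weight $i$. In such cases Lemma~\ref{L:supply} holds by inspection, with $\cP_D$ the span of the monomials of weight less than $D$.

\section{Two lemmas on polynomials}\label{S:lemmas}

We will twice use the fact that, for a linear map $T$ of a finite-dimensional space $E$,
\begin{equation}\label{E:kernel}
T^l=0\quad\Longrightarrow\quad\dim\ker T\ge\frac{\dim E}{l}.
\end{equation}
This holds because $\dim\ker T^l\le l\dim\ker T$.

Our first lemma supplies the polynomials. All of the Lie theory in the proof of Theorem~\ref{T:multi} is contained in it.

\begin{lemma}\label{L:supply}
Let $\g$ be an $m$-dimensional nilpotent Lie algebra, of step at most $N$, of complete vector fields on $\R^n$ spanning each tangent space. There are finite-dimensional spaces $\{0\}=\cP_0\subseteq\cP_1\subseteq\cdots$ of smooth functions such that, for $D\ge1$ and $W\in\g$,
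\[
W\cP_D\subseteq\cP_{D-1},\qquad \dim\cP_D\ge (Nm)^{-m}D^n.
\]
\end{lemma}

\begin{proof}
Let $G$ be the simply connected group with Lie algebra $\g$. A finite-dimensional Lie algebra of complete vector fields integrates to a right action of its simply connected group \cite[Theorem~20.16]{Lee}. The orbits are open by the spanning hypothesis, so $\R^n=H\backslash G$, where $H$ is the stabilizer of a point. The group $H$ has dimension $m-n$, and it is connected because $\R^n$ is simply connected. Functions on $\R^n$ are thus functions on $G$ with $f(hg)=f(g)$ for $h\in H$, and $W\in\g$ acts on them as a left-invariant field.

Identify $G$ with $\g$, equipped with the Baker--Campbell--Hausdorff product \cite[\S1.2]{CG}. Choose a basis of $\g$ containing a basis of each term of the lower central series $\g=\g_1\supseteq\g_2\supseteq\cdots$. Give the coordinate $y_i$ the weight $w_i\in[1,N]$, where $\g_{w_i}$ is the last term containing the $i$th basis vector. Let $E_D$ be the span of the monomials of weight less than $D$. It contains each monomial whose exponents are all less than $D/(Nm)$, so $\dim E_D\ge(D/(Nm))^m$.

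A left- or right-invariant field has the form $y\mapsto\sum_jc_j\ad_y^jW$, with constants $c_j$. Since $[\g_a,\g_b]\subseteq\g_{a+b}$, its $i$th component lies in $E_{w_i}$. It therefore maps $E_D$ into $E_{D-1}$. Let $\cP_D$ be the space of $H$-invariant elements of $E_D$. Then $W\cP_D\subseteq\cP_{D-1}$.

Finally, $\cP_D$ is the common kernel in $E_D$ of the right-invariant fields coming from the Lie algebra $\h$ of $H$. By nilpotency, these have a basis $Z_1,\dots,Z_{m-n}$ with $[Z_i,Z_j]\in\operatorname{span}(Z_1,\dots,Z_{i-1})$ for all $i,j$. So $Z_i$ preserves the common kernel of $Z_1,\dots,Z_{i-1}$, and $Z_i^D=0$ on it. Applying \eqref{E:kernel} $m-n$ times gives $\dim\cP_D\ge D^{n-m}\dim E_D$.
\end{proof}

\begin{lemma}\label{L:wronskian}
Let $k\ge N\ge1$ and $l\ge1$ be integers, and let $R(u,v)$ be a real polynomial of degree less than $kl$ in $u$ and less than $N$ in $v$. If $(u-v)^{2k}$ divides $R(\cdot,v)$ for $2Nl$ distinct real numbers $v$, then $R\equiv0$.
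\end{lemma}

\begin{proof}
Suppose not, and let $h_1,\dots,h_r$ be a basis of the span of the polynomials $R(\cdot,v)$, $v\in\R$. Then $1\le r\le N$ and $R=\sum_ia_i(v)h_i(u)$, where the $a_i$ are nonzero polynomials of degree less than $N$. The Wronskian $w=\det\bigl(h_i^{(j-1)}\bigr)_{i,j=1}^r$ of linearly independent real polynomials is nonzero, and $\deg w<Nkl$.

At least $2Nl-N\ge Nl$ of the given numbers $v$ satisfy $a_1(v)\ne0$. For each of these, $a_1(v)w$ is the Wronskian of $R(\cdot,v),h_2,\dots,h_r$. The first of these polynomials and its first $r-1$ derivatives are divisible by $(u-v)^k$, since $2k-(r-1)\ge k$. Thus $w$ has at least $Nl$ zeros of order at least $k$, which is too many.
\end{proof}

\section{Proof of Theorem~\ref{T:multi}, the bound for restricted multijoints}\label{S:multi}

Write $X=X_1$ and $Y=X_2$. The algebra $\g$ is spanned by brackets of length at most $N$ in two letters, so $\dim\g\le2^{N+1}$. The spaces of Lemma~\ref{L:supply} therefore have $\dim\cP_D\gtrsim D^n$.

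If $W^aF=0$, then $F$ is a polynomial of degree less than $a$ in the time parameter along each integral curve of $W$. In particular, if $F$ vanishes at $a$ points of such a curve, it vanishes on the whole curve. Also, since $\ad_X^NY=0$, we have $X^pY=\sum_{i<N}\binom pi(\ad_X^iY)X^{p-i}$ for $p\ge N-1$, and so
\begin{equation}\label{E:commute}
X^aF=0\quad\Longrightarrow\quad X^{a+N-1}YF=0.
\end{equation}

\begin{proposition}\label{P:rich}
Let $k\ge N$ and $l\ge1$ be integers, and let $K$ be a nonempty finite set. Suppose that each integral curve of $X$ meeting $K$ contains at least $2Nk$ points of $K$, and each integral curve of $Y$ meeting $K$ contains at least $2Nl$ points of $K$. Then the number $L$ of integral curves of $Y$ meeting $K$ satisfies $L\gtrsim k^{n-1}l^{n-2}$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the union of these $L$ curves, put $D=kl$, and define
\[
\cZ:=\{F\in\cP_D:\ X^kF=0\ \text{and}\ F|_\Gamma=0\}.
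\]
Since $(X^k)^l=0$ on $\cP_D$, the kernel of $X^k$ in $\cP_D$ has dimension $\gtrsim D^n/l$, by \eqref{E:kernel}. Since $Y^D=0$ on $\cP_D$, vanishing on $\Gamma$ imposes at most $DL$ linear conditions. It therefore suffices to prove that $\cZ=\{0\}$, for then $L\gtrsim D^{n-1}/l=k^{n-1}l^{n-2}$.

\begin{claim}\label{C:closed}
If $F\in\cZ$, then $XF\in\cZ$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{C:closed}]
We need only show that $XF$ vanishes on $\Gamma$. Each $Y^jF$ vanishes on $\Gamma$, hence on $K$. For $j<2k$ we have $k+j(N-1)\le2Nk$, so repeated use of \eqref{E:commute} gives $X^{2Nk}Y^jF=0$. Hence $Y^jF$ vanishes on every integral curve of $X$ meeting $K$, and
\begin{equation}\label{E:jets}
XY^jF=0\quad\text{on $K$,}\qquad 0\le j<2k.
\end{equation}

Now let $\gamma$ be a trajectory of $Y$ meeting $K$. For $W\in\g$, consider the polynomial
\[
R_W(u,v):=\sum_{j\ge0}\frac{(u-v)^j}{j!}\,(WY^jF)(\gamma(v)).
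\]
The terms with $j\ge D$ are zero, so its degree in $u$ is less than $kl$. Differentiating term by term gives
\begin{equation}\label{E:key}
\partial_vR_W=\sum_{j\ge0}\frac{(u-v)^j}{j!}\,\bigl((YW-WY)Y^jF\bigr)(\gamma(v))=R_{[Y,W]}.
\end{equation}
As $\ad_Y^NX=0$, the degree of $R_X$ in $v$ is less than $N$. By \eqref{E:jets}, $(u-v)^{2k}$ divides $R_X(\cdot,v)$ whenever $\gamma(v)\in K$, and there are at least $2Nl$ such $v$. Lemma~\ref{L:wronskian} gives $R_X\equiv0$. In particular, $XF(\gamma(v))=R_X(v,v)=0$ for all $v$.
\end{proof}

Suppose that $\cZ\ne\{0\}$. Let $d$ be least such that $\cZ\cap\cP_d$ contains a nonzero function $F$. By the claim, $XF\in\cZ\cap\cP_{d-1}$, so $XF=0$. Then \eqref{E:commute} gives $X^NYF=0$. Since $N\le k$ and $YF$ vanishes on $\Gamma$, we have $YF\in\cZ\cap\cP_{d-1}$, so $YF=0$ as well. Thus all of $\g$ annihilates $F$, and $F$ is constant by the spanning hypothesis. But $F$ vanishes on $\Gamma\neq\emptyset$, a contradiction.
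\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:multi}]
Put $L_j=\#\cL_j$, which we may assume positive. Take any finite subset of $\cI$, say with $I$ elements, and set
\[
k=\Bigl\lfloor\frac{I}{4NL_1}\Bigr\rfloor,\qquad l=\Bigl\lfloor\frac{I}{4NL_2}\Bigr\rfloor.
\]
If $k<N$ or $l=0$, then $I\lesssim L_1+L_2$. Otherwise, as long as some curve of $\cL_1$ contains between $1$ and $2Nk-1$ of the remaining points, or some curve of $\cL_2$ contains between $1$ and $2Nl-1$ of them, delete the points on that curve. Each curve is used at most once, so fewer than $2NkL_1+2NlL_2\le I$ points are deleted.

Every integral curve of $X_j$ through a point of $\cI$ belongs to $\cL_j$. The remaining set therefore satisfies the hypotheses of Proposition~\ref{P:rich}, and
\[
L_2\gtrsim k^{n-1}l^{n-2}\gtrsim\Bigl(\frac I{L_1}\Bigr)^{n-1}\Bigl(\frac I{L_2}\Bigr)^{n-2}.
\]
That is, $I^{2n-3}\lesssim(L_1L_2)^{n-1}$.
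\end{proof}

\section{Proof of Theorem~\ref{T:joints}, the bound for joints}\label{S:joints}

We follow \cite{KSS,Q} and \cite[Section~4]{HST}. Let $L=\#\cL\ge1$. It suffices to find one curve containing $\lesssim L^{1/(n-1)}$ joints. Deleting that curve destroys no other joints, and we may then repeat.

For an ordinary polynomial of degree at most $D$, vanishing on all the curves imposes at most $L(ND+1)$ linear conditions. So there is a nonzero such polynomial for some $1\le D\lesssim L^{1/(n-1)}$. Let $Q$ be one of least degree, and suppose that every curve contains more than $N(D+N^2)$ joints.

If a polynomial $f$ vanishes on the curves and $W\in\cV$, then $Wf$ vanishes at each joint, by the definition of a joint. Moreover, $W=\partial_te^{tW}|_{t=0}$ has polynomial coefficients, and $\deg Wf\le\deg f+N$. Provided that this is at most $D+N^2$, it follows that $Wf$ vanishes on all the curves. Iterating, $W_1\cdots W_jQ$ vanishes on the curves for all $j\le N$ and $W_i\in\cV$. By the H\"ormander condition, so does $\nabla Q$. Minimality now makes $Q$ a nonzero constant, which is impossible. \qed

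\section{Flows on manifolds}\label{S:manifolds}

The next theorem contains Theorems~7.1 and~7.2 of \cite{HST}. Part (a) is proved there under the further assumption that $X_j(x)\notin\{W(x):W\in[\g,\g]\}$ for all $x$ and $j=1,2$.

\begin{theorem}\label{T:manifold}
Let $M$ be a smooth manifold of dimension $n\ge2$ with simply connected components. Let $\g$ be a nilpotent Lie algebra of smooth vector fields on $M$, of dimension at most $N$, spanning each tangent space.
\begin{enumerate}
\item[(a)] If $X_1,X_2$ generate $\g$, then \eqref{E:multi} holds for all finite sets $\cL_j$ of integral curves of $X_j$.
\item[(b)] If a subspace $\cV$ generates $\g$, then $\#\cJ\lesssim\#\cL^{\frac n{n-1}}$ for every finite set $\cL$ of integral curves of elements of $\cV$.
\end{enumerate}
The constants depend only on $N$.
\end{theorem}

The fields need not be complete, so Lemma~\ref{L:supply} requires an extension. We use the standard construction of a developing map; compare \cite[Lemma~7.3]{HST}.

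\begin{lemma}\label{L:develop}
Lemma~\ref{L:supply} holds on any connected, simply connected $n$-manifold $M$, without the assumption of completeness.
\end{lemma}

\begin{proof}
Fix $x_0\in M$. Let $H$ be the connected subgroup of $G$ with Lie algebra $\h=\{W\in\g:W(x_0)=0\}$, which has dimension $m-n$. The proof of Lemma~\ref{L:supply} gives spaces $\cP_D$ of $H$-invariant polynomials on $G$ with the required properties. We transfer them to $M$.

Write $W^G$ for the left-invariant field corresponding to $W$. The fields $(W,W^G)$ span an involutive distribution of rank $m$ on $M\times G$. Let $\Lambda$ be its leaf through $(x_0,e)$. The projection $\Lambda\to M$ is a submersion. It is onto, because any smooth path from $x_0$ solves $x'=W_t(x)$ for some smooth $t\mapsto W_t\in\g$, and $g'=W_t^G(g)$ can be solved on the same time interval.

Left translations of $G$ permute the leaves. The fibers of $\Lambda\to M$ therefore have the form $\{x\}\times Sg$, where $S$ is the group of left translations preserving $\Lambda$, and local sections show that $\Lambda\to M$ is a fiber bundle. Since $\Lambda$ is connected and $M$ is simply connected, the fibers are connected. The fiber $\{x_0\}\times S$ is tangent to the fields $(0,W^G)$ with $W\in\h$, so $S\subseteq H$.

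For $f\in\cP_D$, the function $(x,g)\mapsto f(g)$ on $\Lambda$ is thus constant on fibers, and it descends to a smooth function $F$ on $M$. The map $f\mapsto F$ sends $W^Gf$ to $WF$. It is injective, because $f$ is a polynomial and the image of $\Lambda$ in $G$ is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:manifold}]
Both $n$ and the step of $\g$ are at most $N$. We apply Lemma~\ref{L:develop} to the restriction of $\g$ to a component of $M$.

For (a), the hypotheses of Proposition~\ref{P:rich} persist when $K$ is intersected with a component that it meets. The rest of Section~\ref{S:multi} applies as written, with trajectories defined on intervals.

For (b), it again suffices to find a curve containing few joints. Work in a component that contains some of the curves, and choose $D\lesssim\#\cL^{1/(n-1)}$ with $\dim\cP_D>D\,\#\cL$. Let $d\le D$ be least such that some nonzero $F\in\cP_d$ vanishes on the curves in this component. Suppose that each of them contains at least $D$ joints. For $W\in\cV$, the function $WF\in\cP_{d-1}$ vanishes at these joints, hence on the curves, and so $WF=0$. Thus $F$ is a nonzero constant, a contradiction.
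\end{proof}

\end{document}
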